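\documentclass{amsart}
\usepackage{amssymb, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Res{\operatorname{Res}}
\def\ord{\operatorname{ord}}
\def\sgn{\operatorname{sgn}}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakc{\mathfrak{c}}
\def\frakm{\mathfrak{m}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\phi{\varphi}

\begin{document}
\title{Hochster's ideal membership problem in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the Brian\c con-Skoda theorem, any $n+1$ elements of a regular ring of dimension $n$ satisfy $f_1^k\cdots f_{n+1}^k\in(f_1^{k+1},\dots,f_{n+1}^{k+1})$ with $k=n$. Hochster, Jeffries, KC, and Singh gave examples of positive characteristic in which no smaller $k$ works, and raised the question of characteristic zero, starting with $n=3$. We prove that the exponent is optimal for $\mathbb{C}[x,y,z]$, using forms of degrees $13$, $20$, $30$, $30$ built from the invariants of the icosahedron. In contrast, we prove that any $k\geqslant(n+3)/2$ works in every regular ring of dimension $n$ containing $\mathbb{Q}$. Thus, in characteristic zero, the exponent $n$ is optimal for $n\leqslant3$, and is not optimal for any $n\geqslant5$.
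\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a regular ring of dimension $n$. We are concerned with the integers $k$ such that
\begin{equation}
\label{equation:membership}
\tag{$\dagger$}
f_1^k\cdots f_{n+1}^k\ \in\ (f_1^{k+1},\ \dots,\ f_{n+1}^{k+1})R
\end{equation}
for every choice of $f_1,\dots,f_{n+1}$ in $R$. Such an integer makes the vanishing of the local cohomology class $[1/f_1\cdots f_{n+1}]$ effective. Hochster deduced from the Brian\c con-Skoda theorem~\cite{SB, LT, LS, HH} that one may take $k=n$; see the introduction of \cite{HJKS}.

The sharpness of this exponent was studied by Hochster, Jeffries, KC, and Singh. For each $n\ge2$, they found polynomials over a finite field for which $k=n-1$ fails \cite[Example~5.2]{HJKS}. In characteristic zero they obtained such an example for $n=2$ \cite[Example~3.4]{HJKS}. For $n=3$ they asked whether $k=2$ suffices for complex forms of a common degree $d$, and proved that it does if $d\le3$ \cite[Question~3.7, Proposition~4.1]{HJKS}. They also showed that $k\ge n/2$ suffices for \emph{general} forms of a common degree, and that $k=1$ suffices for such forms in characteristic zero \cite[Section~2]{HJKS}.

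Here we decide, for every $n\neq4$, whether the exponent $n$ is optimal in characteristic zero. The answer depends on $n$:

Theorem~\ref{theorem:three} gives four homogeneous polynomials in $\QQ[x,y,z]$ for which $k=2$ fails, so the exponent is optimal in dimension three. On the other hand, Theorem~\ref{theorem:half} says that \eqref{equation:membership} holds for \emph{arbitrary} elements of a regular ring containing $\QQ$ once $k\ge(n+3)/2$. Its proof differentiates a syzygy on the elements $f_i^{k+1}$. Section~\ref{section:minors} shows that the minors of the resulting Jacobian matrix vanish to high order, and Section~\ref{section:residues} uses residues to find a valuation at which they cannot.

Two cases are not settled here: dimension four, and \cite[Question~3.7]{HJKS} with its requirement that the four degrees be equal, which our example does not meet.

All rings are noetherian.

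\section{Optimality in dimension three}
\label{section:three}

Klein's icosahedral forms are
\begin{align*}
A &\colonequals xy\,(x^{10}+11x^5y^5-y^{10}),\\
B &\colonequals -(x^{20}+y^{20})+228(x^{15}y^5-x^5y^{15})-494x^{10}y^{10},\\
C &\colonequals (x^{30}+y^{30})+522(x^{25}y^5-x^5y^{25})-10005(x^{20}y^{10}+x^{10}y^{20}).
\end{align*}
They generate the ring of invariants of the binary icosahedral group acting on $\CC[x,y]$, and the relations among them are generated by
\begin{equation}
\label{equation:klein}
C^2+B^3\ =\ 1728A^5;
\end{equation}
see \cite[Part~I, Chapter~II]{Klein}.

\begin{theorem}
\label{theorem:three}
Let $R\colonequals\FF[x,y,z]$, where $\FF$ is a field of characteristic zero. Set
\[
P\colonequals 9z^6\,(15A^2+10Az^{12}+3z^{24}),
\]
and consider the homogeneous polynomials
\[
f_1\colonequals z(A+z^{12}),\qquad f_2\colonequals B,\qquad f_3\colonequals P+C,\qquad f_4\colonequals P-C.
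\]
Then
\[
(f_1f_2f_3f_4)^2\ \notin\ (f_1^3,\ f_2^3,\ f_3^3,\ f_4^3)R.
\]
\end{theorem}

\begin{proof}
The $f_i$ have rational coefficients, and ideal membership is unaffected by extending the field, so we may take $\FF=\CC$. Set
\[
Q\colonequals15A^2+10Az^{12}+3z^{24}\quad\text{ and }\quad Q'\colonequals64A^2+33Az^{12}+9z^{24}.
\]
One has the identity
\begin{equation}
\label{equation:taylor}
z^{12}Q^2+64A^5\ =\ (A+z^{12})^3\,Q',
\end{equation}
as both sides equal $64A^5+225A^4z^{12}+300A^3z^{24}+190A^2z^{36}+60Az^{48}+9z^{60}$. (It comes from the quadratic Taylor polynomial of $t^{5/2}$ at $t=1$.) Combining \eqref{equation:klein} and \eqref{equation:taylor} gives
\[
P^2+3C^2\ =\ 81\,(z^{12}Q^2+64A^5)-3B^3\ =\ 81\,(A+z^{12})^3Q'-3B^3,
\]
and therefore
\begin{equation}
\label{equation:cubes}
f_3^3+f_4^3\ =\ 2P\,(P^2+3C^2)\ =\ 1458\,z^3QQ'f_1^3-6Pf_2^3.
\end{equation}

The subring $S\colonequals\CC[A,B,C,z]$ is the ring of invariants of a finite group acting on $R$. Hence $R$ is module-finite over $S$, and each ideal of $S$ is contracted from $R$. Modulo $f_1S$ one has $P\equiv72z^{30}$. Eliminating $B$ and $C$ from \eqref{equation:klein}, we obtain
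\[
S/(f_1,f_2,f_3)S\ \cong\ \CC[A,z]\big/\big(z(A+z^{12}),\ A^5-3z^{60}\big).
\]
This ring is artinian, so $f_1,f_2,f_3$ is a regular sequence in $R$. The image of $f_4=2P-f_3$ in this ring is $144z^{30}$, and we claim that its square is nonzero. If not, then
\[
z^{60}\ =\ gz(A+z^{12})+\lambda(A^5-3z^{60})
\]
with $g\in\CC[A,z]$ and, for degree reasons, $\lambda\in\CC$. Setting $z=0$ shows that $\lambda=0$, which is absurd since $A+z^{12}$ does not divide $z^{60}$. It follows that
\[
f_4^2\ \notin\ (f_1,\ f_2,\ f_3)R\ =\ (f_1^3,\ f_2^3,\ f_3^3)R:_R(f_1f_2f_3)^2.
\]
Thus $(f_1f_2f_3f_4)^2$ lies outside $(f_1^3,f_2^3,f_3^3)R$, and this ideal contains $f_4^3$ by \eqref{equation:cubes}.
\end{proof}

\section{An improved bound in characteristic zero}
\label{section:half}

In high dimension, about half of the Brian\c con-Skoda exponent is enough:

\begin{theorem}
\label{theorem:half}
Let $R$ be a regular ring of dimension $n$ containing $\QQ$, and let $k$ be an integer with $k\ge(n+3)/2$. Then, for all $f_1,\dots,f_{n+1}\in R$, one has
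\[
f_1^k\cdots f_{n+1}^k\ \in\ (f_1^{k+1},\ \dots,\ f_{n+1}^{k+1})R.
\]
\end{theorem}

Combining this with the previous section:

\begin{corollary}
\label{corollary:optimal}
Let $\kappa(n)$ be the least $k$ such that \eqref{equation:membership} holds for all elements of all regular rings of dimension $n$ containing $\QQ$. Then $\kappa(n)=n$ for $1\le n\le3$, whereas
\[
\kappa(n)\ \le\ \lfloor n/2\rfloor+2\ <\ n\qquad\text{ for }n\ge5.
\]
\end{corollary}

\begin{proof}
Hochster's bound is $\kappa(n)\le n$. Equality is clear for $n=1$; it follows from \cite[Example~3.4]{HJKS} for $n=2$, and from Theorem~\ref{theorem:three} for $n=3$. The rest is Theorem~\ref{theorem:half}.
\end{proof}

Theorem~\ref{theorem:half} is false in positive characteristic by \cite[Example~5.2]{HJKS}. Unlike the Brian\c con-Skoda theorem~\cite{LT}, it also does not extend to rational singularities:

\begin{example}
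For $n\ge2$, the ring $\CC[x_1,\dots,x_{n+1}]/(x_1^n+\dots+x_{n+1}^n)$ has dimension $n$ and rational singularities. Its defining equation lies in $(x_1^n,\dots,x_{n+1}^n)$, so \eqref{equation:membership} fails for $f_i\colonequals x_i$ and $k=n-1$.
\end{example}

The first step towards Theorem~\ref{theorem:half} is to convert a counterexample into a syzygy with a nonzero residue. Let $R\colonequals\CC[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$, and let $f_1,\dots,f_n$ be a system of parameters. The \emph{Grothendieck residue} of $g\in R$ is
\[
\Res(g)\ \colonequals\ \frac{1}{(2\pi\sqrt{-1})^n}\int_\Gamma\frac{g\,dx_1\wedge\dots\wedge dx_n}{f_1\cdots f_n}.
\]
Here $\Gamma$ is the cycle $|f_1|=\delta_1,\ \dots,\ |f_n|=\delta_n$ in a small ball about the origin, oriented by $d\arg f_1\wedge\dots\wedge d\arg f_n$; the integral does not depend on the small positive numbers $\delta_i$. By local duality, $\Res$ vanishes on $(f_1,\dots,f_n)R$, and $(g,h)\mapsto\Res(gh)$ is a perfect pairing on $R/(f_1,\dots,f_n)R$; see \cite[Chapter~5, \S1]{GH}. The use of residues in Brian\c con-Skoda problems goes back to \cite{LT}, and the reductions below follow \cite[Theorem~3.1, Lemma~3.3, Proposition~5.1]{HJKS}.

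\begin{lemma}
\label{lemma:reduction}
Fix $k\ge1$, and suppose $n$ is the least dimension of a regular ring containing~$\QQ$ in which \eqref{equation:membership} fails. Then $n\ge2$, and there exist nonzero polynomials $f_1,\dots,f_{n+1}$ and $a_1,\dots,a_{n+1}$ in $\CC[x_1,\dots,x_n]$ such that the origin is an isolated common zero of $f_1,\dots,f_n$, and
\[
\sum_{i=1}^{n+1}a_if_i^{k+1}\ =\ 0,\qquad\Res(a_{n+1}f_{n+1}^k)\ \neq\ 0.
\]
\end{lemma}

\begin{proof}
Take a counterexample, and set $f\colonequals f_1\cdots f_{n+1}$ and $\fraka\colonequals(f_1^{k+1},\dots,f_{n+1}^{k+1})$. Localize at a prime containing $\fraka:f^k$, and complete. The dimension does not drop, for otherwise \eqref{equation:membership} would hold for a proper subset of the $f_i$, and hence for all of them. Thus we may assume that $R=\FF[[x_1,\dots,x_n]]$, and that the $f_i$ lie in the maximal ideal $\frakm$. Since \eqref{equation:membership} is evident in a field or a discrete valuation ring, we have $n\ge2$.

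By the Krull intersection theorem, $f^k\notin\fraka+\frakm^N$ for some $N$, and this condition depends only on the $f_i$ modulo $\frakm^N$. Discard the terms of degree at least $N$ from each $f_i$; then add $x_i^N$ to $f_i$ for $i\le n$, and add $x_1^N$ to $f_{n+1}$. Now the $f_i$ are nonzero polynomials, and $f_1,\dots,f_n$ have finitely many common zeros. Their coefficients generate a field that embeds in $\CC$, so we obtain a counterexample in $R\colonequals\CC[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$.

Set $\frakb\colonequals(f_1^{k+1},\dots,f_n^{k+1})R$. As $R/\frakb$ is artinian Gorenstein, $\fraka=\frakb:(\frakb:f_{n+1}^{k+1})$. Hence some element $a_{n+1}$ of $\frakb:f_{n+1}^{k+1}$ satisfies $a_{n+1}f^k\notin\frakb$, and so
\[
a_{n+1}f_{n+1}^k\ \notin\ (f_1,\dots,f_n)R.
\]
Extend $a_{n+1}$ to a syzygy $(a_1,\dots,a_{n+1})$ on the elements $f_i^{k+1}$, and clear denominators. By local duality, multiplying the syzygy by a suitable polynomial makes the residue nonzero. Finally, if $a_i=0$ for some $i\le n$, replace $a_i$ by $f_{n+1}^{k+1}$ and $a_{n+1}$ by $a_{n+1}-f_i^{k+1}$; this does not change the residue.
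\end{proof}

\section{Minors of syzygies}
\label{section:minors}

The case $r=2$ of the following lemma is due to Eisenbud, Ficarra, Herzog, and Moradi \cite[Theorem~1.1(b)]{EFHM}; their argument is the first step of the induction below.

\begin{lemma}
\label{lemma:minors}
Let $R$ be a ring containing $\QQ$, and let $\frakc\colonequals(g_1,\dots,g_{n+1})R$. Suppose that the Koszul homology $H_i(g_1,\dots,g_{n+1};R)$ vanishes for all $i\ge2$. If each column of a matrix is a syzygy on $g_1,\dots,g_{n+1}$, then its $r\times r$ minors lie in $\frakc^{r-1}$.
\end{lemma}

\begin{proof}
We may assume that $r\ge2$ and that there are $r$ columns. Let $\Lambda$ be the exterior algebra on $e_1,\dots,e_{n+1},\theta_1,\dots,\theta_r$ over a polynomial ring $R[y_1,\dots,y_{n+1}]$. Let $\partial$ and $\delta$ be the $R[y_1,\dots,y_{n+1}]$-linear antiderivations of $\Lambda$ that kill the $\theta_s$ and satisfy
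\[
\partial e_i=g_i\quad\text{ and }\quad\delta e_i=y_i.
\]
Then $\partial^2=\delta^2=\partial\delta+\delta\partial=0$. The complex $(\Lambda,\partial)$ is a direct sum of copies of the Koszul complex, indexed by the monomials in $y$ and $\theta$, so it is exact in each $e$-degree at least two.

View the columns as linear forms $\zeta_1,\dots,\zeta_r$ in the $e_i$, and set
\[
\zeta\colonequals\theta_1\zeta_1+\dots+\theta_r\zeta_r\quad\text{ and }\quad\eta\colonequals\delta\zeta.
\]
The element $\zeta$ is even, $\eta$ is odd, and $\partial\zeta=\partial\eta=\delta\eta=\eta^2=0$. For $h\ge3$, define
\[
L_h(\xi)\ \colonequals\ \zeta\,\delta\xi-(h-1)\,\eta\,\xi\qquad\text{ for }\xi\in\Lambda.
\]
Then $\partial L_h=-L_h\partial$ and $L_3(\zeta^2)=0$. Moreover $\delta L_h(\xi)=h\,\eta\,\delta\xi$ and $\eta L_h(\xi)=\zeta\eta\,\delta\xi$, which gives $L_{h+1}L_h=0$.

We claim that there exist elements $\xi_h$, for $h\ge2$, of $e$-degree $h+1$ and $y$-degree $h-2$, with
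\[
\partial\xi_2=\zeta^2\qquad\text{ and }\qquad\partial\xi_h=L_h(\xi_{h-1})\quad\text{ for }h\ge3.
\]
Each right hand side has $e$-degree $h$ and $y$-degree $h-2$, so it suffices to check inductively that it is a cycle. This is clear for $\zeta^2$. Next, $\partial L_3(\xi_2)=-L_3(\zeta^2)=0$, while for $h\ge4$ one has $\partial L_h(\xi_{h-1})=-L_hL_{h-1}(\xi_{h-2})=0$. This proves the claim.

Now substitute $y_i\mapsto g_i$, and write $\bar\xi_h$ for the image of $\xi_h$; its coefficients lie in $\frakc^{h-2}$. The substitution turns $\delta$ into $\partial$ and $\eta$ into $0$, so $\partial\bar\xi_h=\zeta\,\partial\bar\xi_{h-1}$ for $h\ge3$. Hence
\[
\partial\bar\xi_r\ =\ \zeta^r\ =\ \pm\,r!\ \theta_1\cdots\theta_r\,\zeta_1\cdots\zeta_r.
\]
The coefficients on the left lie in $\frakc^{r-1}$, and those of $\zeta_1\cdots\zeta_r$ are the $r\times r$ minors.
\end{proof}

As in the Mason-Stothers theorem \cite{Mason, Stothers}, one relation among powers yields further relations upon differentiating:

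\begin{corollary}
\label{corollary:jacobian}
With the notation of Lemma~\ref{lemma:reduction}, set $u_i\colonequals a_if_i^{k+1}$. Let $T$ be a subset of $\{1,\dots,n+1\}$ with $r\ge1$ elements. Then, in the local ring at the origin, each $r\times r$ minor of the Jacobian matrix of $(u_i)_{i\in T}$ lies in
\[
\Big(\prod_{i\in T}f_i^k\Big)\,(f_1^k,\ \dots,\ f_{n+1}^k)^{r-1}.
\]
\end{corollary}

\begin{proof}
Write $\partial u_i/\partial x_l=f_i^k\,m_{il}$. Since $\sum_iu_i=0$, the columns of $(m_{il})$ are syzygies on $f_1^k,\dots,f_{n+1}^k$. The first $n$ of these elements form a regular sequence, so Lemma~\ref{lemma:minors} applies.
\end{proof}

\section{Residues, and the proof of the bound}
\label{section:residues}

Throughout this section, $f_i$ and $a_i$ are as in Lemma~\ref{lemma:reduction}. For $1\le j\le n+1$, set
\[
u_j\colonequals a_jf_j^{k+1}\qquad\text{ and }\qquad\omega_j\colonequals\frac{u_j\,dx_1\wedge\dots\wedge dx_n}{f_1\cdots f_{n+1}}.
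\]
The sum of the $\omega_j$ is zero, and $\omega_{n+1}$ is the form that is integrated in $\Res(a_{n+1}f_{n+1}^k)$. We shall encode these forms by polyhedral chains. The expression of Grothendieck residues through residues at the zero-dimensional strata of a divisor, with combinatorial coefficients, is an idea of Gelfond and Khovanskii~\cite{GK}; see also Soprounov~\cite{Soprounov}.

By \cite{Hironaka}, there is a proper birational morphism $\mu\colon X\to\CC^n$, with $X$ smooth, that is an isomorphism away from the hypersurface $u_1\cdots u_{n+1}=0$, and such that the preimage $E$ of this hypersurface is a simple normal crossing divisor. Let $W$ be the real vector space whose basis is the set of irreducible components $D$ of $E$. Define linear forms on $W$ by
\[
\phi_i(D)\colonequals\ord_D(f_i)\qquad\text{ and }\qquad\psi_i(D)\colonequals\ord_D(u_i).
\]

A \emph{node} is a point $p$ of $\mu^{-1}(0)$ that lies on $n$ components $D_1,\dots,D_n$ of $E$; there are finitely many nodes. Choose local coordinates $t_1,\dots,t_n$ at $p$ such that $t_l$ defines $D_l$. Near $p$, each $f_i$ and each $u_i$ is a unit times a monomial in the $t_l$. Let $\sigma_p\subseteq W$ be the cone spanned by $D_1,\dots,D_n$, oriented by this ordering, and set
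\[
\rho_j(p)\ \colonequals\ \frac{1}{(2\pi\sqrt{-1})^n}\int\mu^*\omega_j,
\]
where the integral is over a small torus $|t_l|=\varepsilon_l$, oriented by $d\arg t_1\wedge\dots\wedge d\arg t_n$. In other words, $\rho_j(p)$ is the coefficient of $(dt_1/t_1)\wedge\dots\wedge(dt_n/t_n)$ in the Laurent expansion of $\mu^*\omega_j$. It does not change when the $t_l$ are multiplied by units. Reordering the $D_l$ changes $\rho_j(p)$ and the orientation of $\sigma_p$ by the same sign, so
\[
\tau_j\ \colonequals\ \sum_p\rho_j(p)\,\sigma_p
\]
is a well-defined polyhedral $n$-chain in $W$ with complex coefficients, and
\begin{equation}
\label{equation:sum}
\tau_1+\dots+\tau_{n+1}\ =\ 0.
\end{equation}

We first record the inequalities that hold on these cones:

\begin{lemma}
\label{lemma:inequalities}
Let $p$ be a node, and let $w$ be a nonzero point of $\sigma_p$.
\begin{enumerate}[\quad\rm(1)]
\item For each $i$, one has $\psi_i(w)\ge(k+1)\phi_i(w)\ge0$.
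\item If $\rho_j(p)\neq0$, then $\psi_j(w)<\phi_1(w)+\dots+\phi_{n+1}(w)$.
\item If $T$ has $r\ge1$ elements, and the $\psi_i$ with $i\in T$ are linearly independent on $\sigma_p$, then
\[
\sum_{i\in T}\psi_i(w)\ \ge\ k\sum_{i\in T}\phi_i(w)\ +\ k(r-1)\min_{1\le i\le n+1}\phi_i(w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds since $f_i^{k+1}$ divides $u_i$. If $\rho_j(p)\neq0$, then $\mu^*\omega_j$ has a pole along each of $D_1,\dots,D_n$. Hence so does the function $u_j/(f_1\cdots f_{n+1})$, and (2) follows.

For (3), note that $(t_l/u_i)\,\partial u_i/\partial t_l$ is holomorphic at $p$, with value $\psi_i(D_l)$. By hypothesis, the matrix of these values, for $i\in T$ and $1\le l\le n$, has rank $r$. Thus some $r\times r$ minor of the matrix $(t_l\,\partial u_i/\partial t_l)$ is a unit multiple of $\prod_{i\in T}u_i$. By the chain rule and Corollary~\ref{corollary:jacobian},
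\[
\prod_{i\in T}u_i\ \in\ \Big(\prod_{i\in T}f_i^k\Big)\,(f_1^k,\ \dots,\ f_{n+1}^k)^{r-1}\,\CC\{t_1,\dots,t_n\}.
\]
Up to units, this says that a monomial lies in a monomial ideal. It is therefore divisible by one of the displayed generators, which gives the inequality.
\end{proof}

\begin{lemma}
\label{lemma:boundary}
The boundary of $\tau_j$ is supported on the set where $\phi_1\cdots\phi_n=0$.
\end{lemma}

\begin{proof}
Consider a facet, spanned by $D_1,\dots,D_{n-1}$, on which none of $\phi_1,\dots,\phi_n$ vanishes identically. Then $f_1,\dots,f_n$ vanish on the smooth curve $D_1\cap\dots\cap D_{n-1}$. Since the origin is an isolated common zero of $f_1,\dots,f_n$, a connected component $Y$ of this curve that contains a node lies inside $\mu^{-1}(0)$, and is therefore compact. The nodes on $Y$ are precisely the points at which $Y$ meets another component of $E$.

At each of these nodes, list $D_1,\dots,D_{n-1}$ first. The coefficient of the facet in $\partial\tau_j$ is then, up to sign, the total of the sums $\sum_{p\in Y}\rho_j(p)$. Each such sum is zero by the reciprocity law for iterated residues along a compact curve; see \cite{Mazin}. Indeed, remove from $Y$ a small disc about each node. Over the remainder, the products of small circles about $D_1,\dots,D_{n-1}$ form an $(n+1)$-chain in $X\smallsetminus E$ whose boundary consists of the tori at the nodes, and $\mu^*\omega_j$ is closed on $X\smallsetminus E$.
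\end{proof}

\begin{lemma}
\label{lemma:degree}
Let $b_1,\dots,b_n$ be positive real numbers that are linearly independent over~$\QQ$. For a node $p$, let $M_p$ be the $n\times n$ matrix $(\phi_i(D_l))$. Then
\[
\Res(a_{n+1}f_{n+1}^k)\ =\ \sum_p\sgn(\det M_p)\,\rho_{n+1}(p),
\]
the sum being over the nodes for which $\phi_1=b_1,\ \dots,\ \phi_n=b_n$ has a solution in $\sigma_p$.
\end{lemma}

\begin{proof}
Compute the residue using the cycle $\Gamma_s$ defined by $|f_i|=e^{-sb_i}$, where $s$ is large. As $s$ tends to infinity, $\Gamma_s$ shrinks to the origin. Since $\mu$ is proper, $\mu^{-1}(\Gamma_s)$ eventually lies in any given neighborhood of its set of accumulation points, which is contained in $\mu^{-1}(0)$.

Let $q$ be an accumulation point, and let $D_1,\dots,D_m$ be the components of $E$ through $q$. Write each $f_i$ as a unit times a monomial near $q$, take the logarithm of $|f_i|$, and divide by $-s$. In the limit, one sees that $b\colonequals(b_1,\dots,b_n)$ lies in the cone spanned by the $m$ integer vectors $(\phi_1(D_l),\dots,\phi_n(D_l))$. But $b$ lies in no proper rational subspace. Hence $m=n$, so that $q$ is a node; the matrix $M_q$ is invertible; and the entries $w_l$ of $M_q^{-1}b$ are positive.

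These conditions describe exactly the nodes that occur in the sum. At such a node, since $M_q$ is invertible, we may multiply the $t_l$ by holomorphic units so that $f_1,\dots,f_n$ become monomials. Near $q$, the set $\mu^{-1}(\Gamma_s)$ is then the torus $|t_l|=e^{-sw_l}$, and on it
\[
d\arg f_1\wedge\dots\wedge d\arg f_n\ =\ (\det M_q)\ d\arg t_1\wedge\dots\wedge d\arg t_n.
\]
Thus $\mu^{-1}(\Gamma_s)$ is the disjoint union of these tori for large $s$. They avoid $E$, so $\mu$ maps their union diffeomorphically onto $\Gamma_s$, and the formula follows.
\end{proof}

Lemma~\ref{lemma:degree} provides a point at which the values of $n$ of the $\phi_i$ are prescribed. In order to use Lemma~\ref{lemma:inequalities}\,(3), we need control over the $\psi_i$ as well:

\begin{proposition}
\label{proposition:point}
Let $b_1,\dots,b_{n+1},c_1,\dots,c_{n+1}$ be positive real numbers that are linearly independent over $\QQ$. Then there exist an index $j$, a node $p$ with $\rho_j(p)\neq0$, and a point $w\in\sigma_p$, such that
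\begin{enumerate}[\quad\rm(1)]
\item $\phi_i(w)\ge b_i$ and $\psi_i(w)\ge c_i$ for each $i$;
\item for each $i\neq j$, one of these two inequalities is an equality.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the regions
\[
\Omega_i\colonequals\{\phi_i\ge b_i\}\quad\text{ for }i\le n,\qquad\Omega_{n+1}\colonequals W,
\]
and replace them, one at a time, by the smaller regions $\Omega_i'\colonequals\{\phi_i\ge b_i,\ \psi_i\ge c_i\}$. At each stage, $\Omega_1,\dots,\Omega_{n+1}$ will denote the current regions.

Suppose that some of the equations $\phi_i=b_i$ and $\psi_i=c_i$ have a common solution on a face of a cone $\sigma_p$. Then their left hand sides are linearly independent on that face, since a dependence could be taken to be rational, and would pass to the right hand sides. All intersections below are therefore transverse.

For a polyhedral chain $\tau$, let $\chi_i\tau$ be the part of $\tau$ that lies in $\Omega_i$, and set
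\[
\Delta_i\ \colonequals\ \partial\chi_i-\chi_i\partial.
\]
Thus $\Delta_i\tau$ is the oriented intersection of $\tau$ with the boundary of $\Omega_i$. The operator $\Delta_i$ anticommutes with $\partial$. For $j\neq i$, it commutes with $\chi_j$ by transversality, and hence anticommutes with $\Delta_j$. Writing $\deg$ for the sum of the coefficients of a $0$-chain, define
\[
I\ \colonequals\ \sum_{j=1}^{n+1}(-1)^{j-1}\deg\big(\chi_j\,\Delta_1\cdots\widehat{\Delta_j}\cdots\Delta_{n+1}\,\tau_j\big).
\]
At the final stage, any point occurring in the $j$-th summand satisfies (1) and (2), so it suffices to prove that $I$ is then nonzero. At the initial stage $\chi_{n+1}$ is the identity and $\Delta_{n+1}=0$, so Lemma~\ref{lemma:degree} gives
\[
I\ =\ \pm\deg(\Delta_1\cdots\Delta_n\,\tau_{n+1})\ =\ \pm\Res(a_{n+1}f_{n+1}^k)\ \neq\ 0.
\]
It remains to show that replacing one region does not change $I$.

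At every stage, $\Omega_1\cap\dots\cap\Omega_{n+1}$ is disjoint from the support of each $\partial\tau_j$, by Lemma~\ref{lemma:boundary}. This is all that we use about the numbering of the regions, and renumbering changes $I$ only by a sign. So suppose that $\Omega_1$ is replaced by $\Omega_1'$, with associated operators $\chi_1'$ and $\Delta_1'$. Set $K\colonequals\chi_1-\chi_1'$, and for $j\ge2$ consider the $1$-chain
\[
\gamma_j\ \colonequals\ K\chi_j\,\Delta_2\cdots\widehat{\Delta_j}\cdots\Delta_{n+1}\,\tau_j.
\]

We claim that $\gamma_j$ is bounded. On its support, each $i\neq j$ satisfies $\phi_i\le b_i$ or $\psi_i\le c_i$, and in either case $\phi_i$ is bounded. By Lemma~\ref{lemma:inequalities}\,(1) and (2) one has $k\phi_j<\sum_{i\neq j}\phi_i$ there, so $\phi_j$ is bounded as well. The same inequalities show that $\sum_i\phi_i$ is positive at each nonzero point of a cone with $\rho_j(p)\neq0$, and the claim follows.

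Consequently $\deg\partial\gamma_j=0$. As $\partial\tau_j$ avoids the intersection of the regions,
\[
\partial\gamma_j\ =\ \chi_j\,(\Delta_1-\Delta_1')\,\Delta_2\cdots\widehat{\Delta_j}\cdots\Delta_{n+1}\,\tau_j\ +\ (-1)^j\,K\Delta_2\cdots\Delta_{n+1}\,\tau_j.
\]
Hence the old value of the $j$-th summand of $I$, minus its new value, equals
\[
\deg(K\Delta_2\cdots\Delta_{n+1}\,\tau_j).
\]
The same holds for $j=1$ by the definition of $K$. These numbers add up to zero by \eqref{equation:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:half}]
Suppose the theorem fails for some $k$, and take $n$ least such that \eqref{equation:membership} fails for this $k$. Then $n+1\le2k-2$, and we are in the situation of Lemma~\ref{lemma:reduction}.

Fix $\varepsilon>0$, and apply Proposition~\ref{proposition:point} with
\[
1<b_i<1+\varepsilon\qquad\text{ and }\qquad2k<c_i<2k(1+\varepsilon)
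\]
to obtain $j$, $p$, and $w$. Let $T$ be the set of indices $i\neq j$ with $\psi_i(w)=c_i$, and let $r$ be its cardinality. The forms $\psi_i$ have integer coefficients, and the $c_i$ are linearly independent over $\QQ$, so the $\psi_i$ with $i\in T$ are linearly independent on $\sigma_p$. Since $\phi_i(w)>1$ for every $i$, Lemma~\ref{lemma:inequalities}\,(3) yields
\[
\sum_{i\in T}\phi_i(w)\ \le\ 2r(1+\varepsilon)-(r-1)\ =\ r+1+2r\varepsilon,
\]
an inequality that also holds when $T$ is empty. Each of the other $n-r$ indices $i\neq j$ satisfies $\phi_i(w)=b_i<1+\varepsilon$, so
\[
\sum_{i\neq j}\phi_i(w)\ \le\ n+1+2n\varepsilon\ \le\ 2k-2+2n\varepsilon.
\]
On the other hand, Lemma~\ref{lemma:inequalities}\,(2) and (1), along with $\psi_j(w)>2k$, give
\[
\sum_{i\neq j}\phi_i(w)\ >\ \psi_j(w)-\phi_j(w)\ \ge\ \frac{k}{k+1}\,\psi_j(w)\ >\ \frac{2k^2}{k+1}\ =\ 2k-2+\frac{2}{k+1}.
\]
This is a contradiction for small $\varepsilon$.
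\end{proof}

Adjoining an indeterminate to the ring of Theorem~\ref{theorem:three}, and taking it as a fifth element, shows that $\kappa(4)$ is either $3$ or $4$. The one dimension missing from Corollary~\ref{corollary:optimal} thus comes down to the following:

\begin{question}
Is $(f_1\cdots f_5)^3\in(f_1^4,\ \dots,\ f_5^4)$ for all $f_1,\dots,f_5$ in $\CC[x_1,\dots,x_4]$?
\end{question}

\begin{thebibliography}{EFHM}

\bibitem[EFHM]{EFHM}
D.~Eisenbud, A.~Ficarra, J.~Herzog, and S.~Moradi, \emph{Ideals and their Fitting ideals}, arXiv:2401.00541.

\bibitem[GK]{GK}
O.~Gelfond and A.~Khovanskii, \emph{Toric geometry and Grothendieck residues}, Mosc. Math. J. \textbf{2} (2002), 99--112.

\bibitem[GH]{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, New York, 1978.

\bibitem[Hi]{Hironaka}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

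\bibitem[HH]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c con-Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[HJKS]{HJKS}
M.~Hochster, J.~Jeffries, N.~KC, and A.~K.~Singh, \emph{On an ideal membership problem}, arXiv:2610.10200.

\bibitem[Kl]{Klein}
F.~Klein, \emph{Lectures on the icosahedron and the solution of equations of the fifth degree}, Dover, New York, 1956.

\bibitem[LS]{LS}
J.~Lipman and A.~Sathaye, \emph{Jacobian ideals and a theorem of Brian\c con-Skoda}, Michigan Math. J. \textbf{28} (1981), 199--222.

\bibitem[LT]{LT}
J.~Lipman and B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem[Mas]{Mason}
R.~C.~Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser. \textbf{96}, Cambridge Univ. Press, Cambridge, 1984.

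\bibitem[Maz]{Mazin}
M.~Mazin, \emph{Parshin residues via coboundary operators}, arXiv:0707.3748.

\bibitem[SB]{SB}
H.~Skoda and J.~Brian\c con, \emph{Sur la cl\^oture int\'egrale d'un id\'eal de germes de fonctions holomorphes en un point de $\mathbf{C}^n$}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 949--951.

\bibitem[So]{Soprounov}
I.~Soprounov, \emph{Residues and tame symbols on toroidal varieties}, Compos. Math. \textbf{140} (2004), 1593--1613.

\bibitem[St]{Stothers}
W.~W.~Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford Ser. (2) \textbf{32} (1981), 349--370.

\end{thebibliography}

\end{document}
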